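\documentclass[aps,preprint,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\refeq}[1]{Eq.~(\ref{#1})}

\title{Resonance widths of polar molecules in an optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how the shape of an optical lattice site fixes the widths of the resonances between two nonreactive polar molecules. Our results hold in the limit of strong dipoles, for an essentially arbitrary short range interaction. The behavior changes sharply at the aspect ratio $\lambda=\omega_z/\omega_\rho=\sqrt3$. Below it, the side-by-side state is mixed with other states over an energy $0.42\,\hbar(3\omega_\rho^2-\omega_z^2)^{1/2}$, independent of the dipole moment. Above it, all avoided crossings of the lowest trap state are exponentially narrow. We obtain the exact exponent, and prove that every scan of the axial confinement, with a slight adjustment of the radial confinement, contains a confinement induced resonance that attains it. The exponent vanishes as $(\lambda^2-3)^{3/2}$ at threshold and grows as $\lambda^{1/5}$ in quasi-two dimensional sites.
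\end{abstract}

\maketitle

Polar molecules in optical lattices and tweezers interact over distances comparable to the size of the trap, which makes them attractive for quantum simulation and quantum logic~\cite{baranov,demille,gregory}. If the molecules do not react, a pair in one site has a discrete spectrum. Bound states of the dipolar potential~\cite{ticknorbohn,kanjilal,karman} can then be brought into resonance with a trap state. The gap at the resulting avoided crossing determines how quickly the pair can be manipulated and how stable the applied fields must be.

Hanna \emph{et al.}~\cite{hanna} calculated these crossings for RbCs, with one model of the short range potential and trap aspect ratios of 1 and 50. They found much wider crossings in the spherical site than in the quasi-two dimensional (2D) one, and showed that tuning the trap produces a confinement induced resonance (CIR). Later work has treated waveguides~\cite{giannakeas}, other resonances of trapped dipoles~\cite{schulz}, and separated tweezers~\cite{sroczynska,ravichandran}. For confinement in one direction only, instanton and WKB calculations describe the barrier between the side-by-side and head-to-tail configurations~\cite{buchler,micheli}, and this barrier has been linked to narrow resonances~\cite{ticknor,dincao}. These studies leave open where the narrowing sets in, and whether any resonance must be as wide as the tunneling estimate suggests. The second question matters because the short range interaction is poorly known and may support many collision complexes~\cite{mayle,docaj}.

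The difficulty lies in bounding a gap from below, since a tunneling amplitude into a highly excited state can cancel. Sharp lower bounds are known for tunneling between ground states~\cite{simon84,hs84} and for the decay of a ground state into a continuum without trapped orbits~\cite{hs86,fujiie}. The results we know for excited states in several dimensions assume a nondegeneracy condition on the wavefunction~\cite{dalla} or a reflection symmetry~\cite{fsw}. Neither is available for the head-to-tail states of two molecules.

In this paper we answer both questions in the limit of strong dipoles. We show that exponential narrowing occurs precisely above the aspect ratio $\sqrt3$, and we find the limiting width below this value. Above it, we prove matching upper and lower bounds on the exponent, for every short range interaction in a broad class. The lower bound comes from continuing the trap frequency to complex values, and needs no knowledge of the individual bound states.

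\begin{table}[tb]
\begin{tabular}{|c|c|c|}
\hline
Quantity & Definition & Value \\ \hline
Dipole length & $a_\mu=m_{\rm r}\mu^2/\hbar^2$ & $3.1\times10^4\,a_0$\\
Oscillator length & $\ell=\sqrt{\hbar/m_{\rm r}\omega}$ & $1.6\times10^3\,a_0$\\
Side-by-side separation & $\rho_0=(3a_\mu\ell^4)^{1/5}$ & $3.6\times10^3\,a_0$\\
Semiclassical parameter & $h=(\ell/3a_\mu)^{2/5}$ & $0.20$\\ \hline
\end{tabular}
\caption{Scales of the problem, evaluated for RbCs with $\mu=1.0$\,D and $\omega/2\pi=25$\,kHz from the data of Ref.~\cite{hanna}. Here $m_{\rm r}$ is the reduced mass and $a_0$ is the Bohr radius. The van der Waals length is about $230\,a_0$.}
\label{table}
\end{table}

We describe the relative motion of two identical bosons with dipole moment $\mu$ along $z$, in a harmonic site with $\omega_\rho=\omega$ and $\omega_z=\lambda\omega$. We treat states that are axially symmetric and even in $z$. Lengths are measured in $\rho_0$ and energies in $\hbar\omega/h$, with the scales defined in Table~\ref{table}. The dimensionless parameter $h$ takes the place of $\hbar$, and strong dipoles correspond to $h\to0$. At long range the Hamiltonian is $-\frac12h^2\nabla^2+\frac56+\Phi$, where
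\begin{equation}
\Phi=\frac{1-3\cos^2\theta}{3r^3}+\frac{\rho^2+\lambda^2z^2}{2}-\frac56
=A(r)+z^2\left(\frac{\lambda^2-1}{2}-\frac1{r^5}\right),
\label{eq:phi}
\end{equation}
with $z=r\cos\theta$, $\rho=r\sin\theta$, and
\begin{equation}
A(r)=\frac{(1-r)^2(3r^3+6r^2+4r+2)}{6r^3}\ge\frac{(1-r^2)^2}{3r^3}.
\label{eq:A}
\end{equation}
The molecules sit side by side on the ring $\rho=1$, $z=0$. Near the ring $\Phi\simeq\frac52(\rho-1)^2+\frac12(\lambda^2-3)z^2$, so it is a classical minimum only for $\lambda>\sqrt3$.

We make two assumptions about the remaining interaction, which may depend on $h$ but not on the tuning of the trap. First, outside a core whose radius tends to zero, it is a local potential with the above symmetries. For every fixed $R>0$ this potential and its first two derivatives tend to zero uniformly on $r\ge R$. Second, the full Hamiltonian is self-adjoint and bounded below, with a discrete spectrum that has at most $N=h^{-p}$ levels below the energy 1, for some fixed $p$. Otherwise the core is arbitrary. It may be nonlocal and may couple to closed channels, which we regard as located at $r=0$. The Lennard-Jones model of Ref.~\cite{hanna} meets both assumptions as $\mu\to\infty$, since its depth grows only as a power of $1/h$.

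To define a width, let $\rho_h\to1$ be the radius at which the full potential in the plane $z=0$ has its outer minimum. The side-by-side state is the normalized Gaussian
\begin{equation}
\psi_{\rm G}\propto\exp\left[-\frac{\sqrt5(\rho-\rho_h)^2+\kappa z^2}{2h}\right],\qquad\kappa=|\lambda^2-3|^{1/2}.
\end{equation}
For $\lambda>\sqrt3$ it approximates the lowest trap state. We expand $\psi_{\rm G}$ in exact eigenstates and call a level $E$ \emph{central} if the levels at or below $E$, and also those at or above $E$, carry at least one third of the weight. Together the central levels carry more than one third. The width $\Delta$ is the distance between the highest and lowest central levels. It vanishes when one level dominates. At an isolated avoided crossing, its maximum equals the minimum splitting to within a factor $3/\sqrt8$.

Our first result is that for $\lambda<\sqrt3$, in physical units,
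\begin{equation}
\lim_{h\to0}\Delta=c_0\,\hbar\sqrt{3\omega_\rho^2-\omega_z^2},\qquad c_0\approx0.42 .
\label{eq:round}
\end{equation}
For $\lambda>\sqrt3$ we put $r_*=[2/(\lambda^2-1)]^{1/5}<1$. By \refeq{eq:phi}, $\Phi\ge A(r)$ for $r\ge r_*$. The sphere $r=r_*$ therefore separates the ring from the head-to-tail region $\Sigma=\{\Phi\le0,\ 0<r<r_*\}$. We assign to a path the action $\int\sqrt{2\max(\Phi,0)}\,|dx|$, write $d(x)$ for the least action from the ring to $x$, and define $S(\lambda)=\inf_\Sigma d$. We scan the confinement according to
\begin{equation}
\omega_z^2=(\lambda^2+t)\omega^2,\qquad\omega_\rho^2=(1-h^{3/4}t)\omega^2,\qquad0\le t\le\tau .
\label{eq:scan}
\end{equation}
The small change in $\omega_\rho$ ensures that even collision complexes, which do not feel $\omega_z$, move relative to the trap state. Our second and main result is that for every fixed $\tau>0$,
\begin{equation}
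\lim_{h\to0}\,h\ln\sup_{0\le t\le\tau}\Delta(t)=-S(\lambda).
\label{eq:main}
\end{equation}
Neither limit depends on the short range interaction. In the derivations, $c$ and $C$ denote positive constants independent of $h$, and $h$ is always taken sufficiently small.

We begin with $\lambda<\sqrt3$, which includes the spherical site. Put $\rho=\rho_h+\sqrt h\,s_1$ and $z=\sqrt h\,s_2$, absorb a factor $\sqrt\rho$ into the wavefunction, subtract the potential on the ring, and divide the Hamiltonian by $h$. On any smooth function of compact support in $(s_1,s_2)$, the resulting operator $L_h$ converges to
\begin{equation}
L=\tfrac12(-\partial_1^2+5s_1^2)+\tfrac12(-\partial_2^2-\kappa^2s_2^2).
\end{equation}
The core does not enter, because such a function vanishes there. Since $L$ is essentially self-adjoint on these functions~\cite{reedsimon}, the vectors $(L-\zeta)\varphi$ are dense for nonreal $\zeta$. On them $(L_h-\zeta)^{-1}(L-\zeta)\varphi\to\varphi$. The resolvents thus converge strongly, and the energy distribution of $\psi_{\rm G}$ converges weakly to its distribution for $L$.

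The radial factor of $\psi_{\rm G}$ is an eigenstate. The axial part of $L$ generates squeezing, and the axial factor has survival amplitude $(\cosh\kappa T)^{-1/2}$ at time $T$. Its Fourier transform is the density $(2\pi)^{-3/2}\kappa^{-1}|\Gamma(\frac14+\frac{iE}{2\kappa})|^2$, as is familiar for the inverted oscillator~\cite{barton}. This density is positive and continuous, so the quantiles converge. We obtain \refeq{eq:round}, with $c_0$ defined by
\begin{equation}
\int_0^{c_0/2}\left|\Gamma\!\left(\tfrac14+\tfrac{ix}2\right)\right|^2dx=\frac{(2\pi)^{3/2}}6 .
\end{equation}
The numerical value follows from the product formula for $\Gamma$. A different Gaussian would change this constant, but $L$ has no eigenvalues, even at $\kappa=0$. Hence for $\lambda\le\sqrt3$ no exact level retains a finite share of any fixed wavepacket on the ring. In this regime $\Delta$ spans many overlapping crossings.

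We now turn to $\lambda>\sqrt3$, and first examine the barrier. The region $\Sigma$ does not meet the plane $z=0$. On its boundary $\nabla\Phi\ne0$, since $\partial_\theta\Phi\ne0$ off the axis and $\partial_r\Phi>0$ on it.

The core offers no shortcut through the barrier. To see this, let $\bar d(x)$ be the least action from $x$ to $\Sigma$. At small $r$ we have $\Phi=G(r)[G_1(r)-\cos^2\theta]$, with $r^3G\to1$ and $G_1\to1/3$. From a point with $\Phi>0$, the meridian reaches $\Sigma$ within a length $Cr^4\Phi$, and $\Phi$ decreases on the way. Thus $\bar d\le Cr^4\Phi^{3/2}$. Now follow a path from the ring with action less than $S$, and let $s$ be $S$ minus the action used so far. Then $0<s\le\bar d$, so at small $r$
\begin{equation}
-ds=\sqrt{2\Phi}\,|dx|\ge c\,s^{1/3}r^{-4/3}|dr| .
\end{equation}
The quantity $s^{2/3}$ can fall by at most $S^{2/3}$, while $r^{-4/3}$ is not integrable at the origin. The bounded set $\{d<S\}$ therefore avoids a fixed ball around the core. Taking points near the ends of nearly optimal paths, we find that its closure meets the boundary of $\Sigma$. We call any such point $x_*$ an exit point.

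A subscript $t$ will denote quantities formed from $\Phi_t=\Phi+tz^2/2$, and we set $D_t=\min(d_t,S_t)$. Clearly $S_t$ is nondecreasing. On $\{d\le S-\epsilon\}$ we have $z^2\le C\Phi$, so $\Phi_t=[1+O(t)]\Phi$ there. Also, a nearly optimal path can be extended into the interior of $\Sigma$, which lies in $\Sigma_t$ for small $t$. These two facts show that $S_t$ is continuous and that $D_t\to D_0$ uniformly as $t\to0$.

The action can be bounded explicitly. With $\Lambda=[(\lambda^2-1)/2]^{1/10}$,
\begin{equation}
\sqrt{\tfrac23}\left(2\Lambda-\tfrac83+\tfrac23\Lambda^{-3}\right)\le S\le\sqrt{\tfrac23}\,(2.91\,\Lambda-2).
\label{eq:bounds}
\end{equation}
The lower bound follows from \refeq{eq:A} and $S\ge\int_{r_*}^1\sqrt{2A}\,dr$. For the upper bound, go inward in the plane to $r=3^{-1/5}r_*$, using $A\le1/(3r^3)$, and then follow the meridian. On that sphere $\Phi\le\cos2\vartheta/(3r^3)$, where $\vartheta=\pi/2-\theta$, and $\int_0^{\pi/4}\sqrt{\cos2\vartheta}\,d\vartheta<0.6$. For large $\lambda$, \refeq{eq:bounds} makes $S/h$ of order $(a_\mu/\ell_z)^{2/5}$, with $\ell_z=\ell/\sqrt\lambda$. This is the scaling of the quasi-2D instanton~\cite{buchler,micheli}.

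Close to threshold we find instead
\begin{equation}
S=\tfrac1{15}(\lambda^2-3)^{3/2}\left[1+O(\lambda^2-3)\right].
\label{eq:threshold}
\end{equation}
To derive this, put $g=1-3\sin^2\vartheta$, $k=1+(\lambda^2-1)\sin^2\vartheta$ and $r_\vartheta=(g/k)^{1/5}$. For $g>0$ we have the identity
\begin{equation}
\Phi=M(\vartheta)+kr_\vartheta^2A(r/r_\vartheta),\qquad M=\tfrac56\left[(g^2k^3)^{1/5}-1\right].
\end{equation}
For $\vartheta=O(\kappa)$, $2M=\vartheta^2[\kappa^2-5\vartheta^2+O(\kappa^4)]$. Let $\vartheta_1$ be the first positive zero of $M$, so that $\int_0^{\vartheta_1}\sqrt{2M}\,d\vartheta=[1+O(\kappa^2)]\kappa^3/15$. The path $r=r_\vartheta$ ends in $\Sigma$ at $\vartheta_1$ and has $|dx|=[1+O(\kappa^2)]\,d\vartheta$, which gives the upper bound. Any path to $\Sigma$ must reach $|\vartheta|=\vartheta_1$ and has $|dx|\ge r|d\vartheta|$. The lower bound then follows from $r^2\Phi\ge(1-C\kappa^2)M$ for $|\vartheta|\le\vartheta_1$. This inequality is immediate when $1-r$ is less than a large multiple of $\kappa^2$. Otherwise \refeq{eq:A} gives $r^2\Phi\ge c(r_\vartheta-r)^2$, which exceeds $M=O(\kappa^4)$.

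We next show that no crossing is wider than \refeq{eq:main} allows. Our decay estimates rest on an identity due to Agmon~\cite{agmon}. Let $P=-\frac12h^2\nabla^2+q$ outside the core, let $w$ be a real Lipschitz weight vanishing near the core, and put $v=wu$. Integration by parts gives
\begin{equation}
\langle w^2u,Pu\rangle=\tfrac12\|h\nabla v\|^2-\tfrac12\|hu\nabla w\|^2+\int q|v|^2+ih^2\,\im\!\int\bar u\,\nabla w\cdot\nabla v .
\label{eq:agmon}
\end{equation}
Suppose $w$ is a cutoff times $e^{\varphi/h}$, and $\re q-|\nabla\varphi|^2/2\ge c$ where $u$ is to be estimated. The real part then bounds $v$ and $h\nabla v$ in terms of $wPu$ and the values of $u$ elsewhere. We call this an Agmon estimate.

Up to a constant, the Hamiltonian along the scan is
\begin{equation}
H_t=H_0+tB,\qquad B=\tfrac12z^2+\tfrac12h^{3/4}(\rho_h^2-\rho^2).
\end{equation}
Fix $0<\delta<S/10$, and let $\psi_t>0$ and $E_t$ be the normalized ground state and its energy with hard walls on $\Omega=\{d<S-\delta\}$. In the $(\rho,z)$ plane this is a single nondegenerate well. The harmonic approximation~\cite{simon83} shows that $\|\psi_t-\psi_{\rm G}\|\to0$, that $E_t$ is $O(h)$ above the potential minimum, and that the gap above $E_t$ is at least $ch$.

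Let $U$ be the potential of $H_0$. On $\Omega$ we have $|B|\le C(U-\min_\Omega U+h)$, since $z^2$ is bounded by the quadratic well and $h^{3/4}|\rho^2-\rho_h^2|\le Ch^{1/4}[(\rho-\rho_h)^2+h]$. In units of $h$, the relative form bound of $B$ and the gap are therefore uniform. Analytic perturbation theory~\cite{kato} continues $\psi_t$ and $E_t$ to a complex disk $|t|\le5\eta$, with $\eta$ independent of $h$, on which
\begin{equation}
\|\psi_t\|\le C,\qquad|dE_t/dt|\le Ch .
\label{eq:kato}
\end{equation}
We take $\eta$ small enough that $|D_t-D_0|\le\delta/10$ for real $t$ in this disk.

Let $\chi_0$ be a smooth cutoff supported in $\Omega$ and equal to 1 where $d\le S-3\delta/2$. For real $t$, an Agmon estimate with $\varphi$ a fraction close to 1 of $d_t$ gives
\begin{equation}
f=(H_t-E_t)\chi_0\psi_t,\qquad\|f\|\le e^{-(S-2\delta)/h}.
\label{eq:f}
\end{equation}
Whenever $\|u-\psi_{\rm G}\|\to0$ and $\|(H_t-E_t)u\|\le y$, the weight of $\psi_{\rm G}$ further than $2y$ from $E_t$ is at most $\frac14+o(1)$. All central levels then lie within $2y$ of $E_t$. Equation~(\ref{eq:f}) thus gives $\Delta\le4e^{-(S-2\delta)/h}$. The same argument applies around each point of the scan, and $S_t\ge S$. This proves the upper bound in \refeq{eq:main}. It holds whether a crossing is traversed by tuning the trap or the electric field.

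We now prove that CIRs of this width must occur. We will need to know how exact levels move during the scan. Fix radii $r_*<r_2<r_1<1$. There is a constant $c_1>0$, independent of $\delta$, with the following property for small real $t$. If $\|u\|\le1$ and $\|(H_t-E_t)u\|\le e^{-S/2h}$, then
\begin{equation}
\|r(u-\alpha\psi_t)\|_{r\ge r_1}\le e^{-c_1/h},\qquad\alpha=\langle\psi_t,u\rangle .
\label{eq:reduce}
\end{equation}
Indeed, $\Phi_t\ge cr^2$ for $r\ge r_2$ outside a fixed thin tube around the ring. An Agmon estimate with a small bounded $\varphi$ makes $ru$ and $h\nabla u$ exponentially small for $r\ge r_1$ outside a slightly thicker tube. Cutting $u$ off there gives an approximate eigenfunction of the hard wall problem with exponentially small error, and the gap $ch$ gives \refeq{eq:reduce}.

Let $e_j(t)$ be the $j$th exact level measured from $E_t$. These functions are piecewise analytic, with slope $\langle u,(B-dE_t/dt)u\rangle$ for a corresponding eigenstate $u$. For $r<r_1$, including the closed channels, $B-dE_t/dt\ge ch^{3/4}$. For $r\ge r_1$ we replace $u$ by $\alpha\psi_t$. The expectation value in $\psi_t$ vanishes, and $\psi_t$ is exponentially small for $r<r_1$. After decreasing $c_1$, we obtain
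\begin{equation}
de_j/dt\ge-e^{-c_1/h}\qquad\text{whenever }|e_j|\le e^{-S/2h}.
\label{eq:slope}
\end{equation}

Take $8\delta\le c_1$, and choose $\tau'\le\tau$ small enough that these estimates apply and $S_{\tau'}\le S+\delta$. For large $K$, the function $S_t+K(t-\tau'/2)^2$ attains its minimum on $[0,\tau']$ at an interior point. We move the origin of $t$ to this point and redefine $S$, $\Omega$, $\psi_t$ and $\eta$ accordingly, with the real interval $|t|\le5\eta$ inside $(0,\tau')$ in the old variable. For some $b$ we then have
\begin{equation}
S_t\ge S+bt-Kt^2 .
\label{eq:touch}
\end{equation}
Suppose that along some sequence $h\to0$,
\begin{equation}
\Delta(t)\le e^{-(S+2\delta)/h}\qquad\text{for all real }|t|\le5\eta .
\label{eq:assume}
\end{equation}
We will reach a contradiction in four steps. Since $\delta$ is arbitrarily small, this will complete the proof of \refeq{eq:main}.

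The first step is to study the bound states with the trap well filled in. Let $W$ be smooth and symmetric, positive on the ring, and supported in $\{d\le\epsilon\}$, with $0\le W\le\epsilon$. The number $\epsilon\ll\delta$ will be chosen last. Put $P_t=H_t+W-E_t$ for complex $t$. For $r\ge r_2$ the real part of its potential is at least $cr^2$. Equation~(\ref{eq:agmon}) with a radial cutoff as weight gives $\|ru\|^2_{r\ge r_1}\le C(\|P_tu\|^2+h^2\|u\|^2)$. Now $B\ge ch^{3/4}$ for $r<r_1$, and $B\ge-Ch^{3/4}r^2$ elsewhere. For any real number $\sigma=O(h)$ it follows that
\begin{equation}
\langle u,(B-\sigma)u\rangle\ge h^{3/4}\left(c\|u\|^2-C\|P_tu\|^2\right).
\label{eq:positive}
\end{equation}
With $\sigma=\im E_t/\im t$, which is $O(h)$ by \refeq{eq:kato}, the left side equals $\im\langle u,P_tu\rangle/\im t$. Since $P_t$ has discrete spectrum, it is invertible off the real axis, with
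\begin{equation}
\|P_t^{-1}\|\le\frac1{h\,|\im t|}.
\label{eq:resolvent}
\end{equation}
The poles $t_n$ of $P_t^{-1}$ are therefore real and simple, with residues of norm at most $1/h$. Each residue annihilates the orthogonal complement of $\ker P_{t_n}$. With $\sigma=dE_t/dt$, \refeq{eq:positive} shows that eigenvalues of $P_t$ cross zero only upward. As $W\ge0$, there are at most $N$ poles. Finally, $\ln\|P_t^{-1}\|$ is subharmonic away from the poles. Averaging \refeq{eq:resolvent} over a circle gives
\begin{equation}
\|P_t^{-1}\|\le\frac2{h\varrho}
\label{eq:real}
\end{equation}
at any real $|t|\le4\eta$ that has no pole within a distance $\varrho<\eta$.

We also need the transmission through the barrier. Write $t'=\re t$, and let $j$ be a source with support in that of $W$. Solve $P_tv=j$ with hard walls on $\{d_{t'}<S_{t'}-\epsilon\}$. For $\varphi=(1-\epsilon)d_{t'}$ we have $\re q-|\nabla\varphi|^2/2\ge\epsilon\Phi_{t'}+W-o(1)\ge c$ there. Thus $e^{d_{t'}/h}v$ and $e^{d_{t'}/h}h\nabla v$ have norm at most $e^{C\epsilon/h}\|j\|$. With a cutoff $\chi$ supported in this region and equal to 1 where $d_{t'}\le S_{t'}-3\epsilon$,
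\begin{equation}
P_t(\chi v)=j+j_1,\qquad j_1=[P_t,\chi]v,\qquad\|j_1\|\le e^{-(S_{t'}-C\epsilon)/h}\|j\| .
\label{eq:glue}
\end{equation}
Consequently, for any region $\mathcal R$, and for any normalized $\phi\in\ker P_{t_n}$,
\begin{align}
\|P_t^{-1}j\|_{\mathcal R}&\le\left(1+\|P_t^{-1}\|\right)e^{-(\inf_{\mathcal R}D_{t'}-C\epsilon)/h}\|j\|,\label{eq:transmit}\\
|\langle j,\phi\rangle|&\le e^{-(S-\delta)/h}\|j\|.\label{eq:tail}
\end{align}
The constant in $C\epsilon$ is independent of $\epsilon$ and $\eta$.

The second step is to show that \refeq{eq:assume} pins the trap level to $E_t$. Put $\varrho=e^{-(S-6\delta)/h}$, and consider a real $t$ with no pole within $\varrho$. The vector $u=\chi_0\psi_t-P_t^{-1}f$ obeys $\|u-\psi_{\rm G}\|\to0$, by Eqs.~(\ref{eq:f}) and (\ref{eq:real}), and $(H_t-E_t)u=WP_t^{-1}f$. The adjoint of \refeq{eq:transmit}, with $\mathcal R$ the support of $f$, gives
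\begin{equation}
\|WP_t^{-1}f\|\le\frac3{h\varrho}\,e^{-2(S-2\delta)/h}=\frac3h\,e^{-(S+2\delta)/h}.
\label{eq:off}
\end{equation}
At such a point the central levels lie within twice this distance of $E_t$. Every $t$ has such points within $3N\varrho$ on either side.

Between these points, the central levels can descend only by small amounts. Only the lowest $N$ levels can be central. For each of them the set of $t$ at which it is central is closed, by continuity of the levels and spectral projections. Given $t_a<t_b$, start with a central level at $t_a$ and follow it to the last point of $[t_a,t_b]$ at which it is central. If this is not $t_b$, closedness provides another level that is central both there and at some later point, and we switch to it. No level is used twice, and each switch costs at most $\Delta$. While we follow one level, \refeq{eq:slope} limits its net descent, because both endpoints lie in the window $|e_j|\le e^{-S/2h}$. Any central levels $e_a$ at $t_a$ and $e_b$ at $t_b$ therefore obey
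\begin{equation}
e_b\ge e_a-(N+1)e^{-(S+2\delta)/h}-e^{-c_1/h}(t_b-t_a).
\end{equation}
We apply this on each side of a given $t$, and use $8\delta\le c_1$. For all real $|t|\le3\eta$, the central levels then lie within $y=e^{-(S+\delta)/h}$ of $E_t$.

The third step is to deduce that all the poles are weakly coupled to the trap state. At $t=t_n$ with $|t_n|\le3\eta$, let $u$ be the projection of $\psi_t$ onto the levels within $y$ of $E_t$. Then $\alpha=\langle\psi_t,u\rangle\ge1/4$. For normalized $\phi\in\ker P_t$,
\begin{equation}
\alpha\langle W\psi_t,\phi\rangle=-\langle(H_t-E_t)u,\phi\rangle-\langle W(u-\alpha\psi_t),\phi\rangle .
\end{equation}
The first term is at most $y$ in modulus. So is the second, by Eqs.~(\ref{eq:reduce}) and (\ref{eq:tail}). The meromorphic function
\begin{equation}
u_t=P_t^{-1}W\psi_t
\end{equation}
thus has residues of norm at most $8y/h$. Subtracting these pole terms leaves a function $\tilde u_t$ that is analytic for $|t|<3\eta$, with
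\begin{equation}
\|\tilde u_t-u_t\|\le\frac{8Ny}{h\min_n|t-t_n|}.
\label{eq:subtract}
\end{equation}

The last step is to estimate $\tilde u_t$ near an exit point $x_*$ in two incompatible ways. Let $\|\cdot\|_a$ be the norm on the ball of radius $a\le\eta$ about $x_*$. Take $0<\xi\ll\eta$, and consider the circle of radius $\eta$ centered at $t=\xi-\eta$. On it $|t|\le2\eta$ and $t'\le\xi$. Since $\nabla\Phi(x_*)\ne0$, every point of the ball can reach $\Sigma_{t'}$ with action at most $C(a+\xi)^{3/2}$. Equations~(\ref{eq:touch}), (\ref{eq:resolvent}) and (\ref{eq:transmit}) give, on the circle,
\begin{equation}
\|u_t\|_a\le\frac C{h|\im t|}\exp\left\{-\frac{S+bt'-C(a+\xi)^{3/2}-C\eta^2-C\epsilon}h\right\}.
\label{eq:circle}
\end{equation}
The constants in the exponent are independent of $a$, $\xi$, $\eta$ and $\epsilon$.

On the arcs $|\im t|\ge\eta/2$ there is additional damping, of the kind found by Combes and Thomas~\cite{combes}. Within a distance $\eta$ of $x_*$ we have $P_tu_t=0$ and $|q|\le C\eta$. Because $x_*$ is off the plane $z=0$, $\im q$ has one sign there and $|\im q|\ge c\eta$. For $0<\beta\le\frac12$, use \refeq{eq:agmon} with
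\begin{equation}
w=\chi_1e^{\varphi/h},\qquad\varphi=\gamma\sqrt\eta\,\max(\beta\eta-|x-x_*|,0),
\end{equation}
where $\chi_1$ is 1 up to radius $\beta\eta$ and vanishes beyond $2\beta\eta$. Put $v=wu_t$, $X=\|h\nabla v\|$ and $Y=\|hu_t\nabla w\|$. The real and imaginary parts give $X^2\le Y^2+C\eta\|v\|^2$ and $c\eta\|v\|^2\le XY$. Hence $\sqrt\eta\,\|v\|\le CY$. But $Y\le\gamma\sqrt\eta\,\|v\|+h\|u_t\nabla\chi_1\|$. For a small $\gamma$, independent of $\beta$ and $\eta$, the first term can be absorbed, and we find
\begin{equation}
\|u_t\|_{\beta\eta/2}\le e^{-\gamma\beta\eta^{3/2}/2h}\,\|u_t\|_{2\beta\eta}.
\label{eq:damp}
\end{equation}
Take $\xi\le\beta\eta/2$. The term $C(a+\xi)^{3/2}$ in \refeq{eq:circle} is then $O(\beta^{3/2}\eta^{3/2})$ for $a=2\beta\eta$. We fix $\beta$ so small that it is at most half the gain in \refeq{eq:damp}. A similar comparison, of a gain linear in the distance with a loss of power $3/2$, is used in Ref.~\cite{dalla}.

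Now consider the subharmonic function
\begin{equation}
F(t)=h\ln\|\tilde u_t\|_\xi+S+b\,\re t .
\end{equation}
Apart from a common term $C\eta^2+C\epsilon-h\ln|\im t|+o(1)$, it is at most $C\xi^{3/2}$ on the whole circle and at most $-\gamma\beta\eta^{3/2}/4$ on the arcs. The correction in \refeq{eq:subtract} does not affect these bounds for small $\eta$, since it enters at the level $-\delta+2|b|\eta+o(1)$. Choose a real $t_h$ with $|t_h|\le h$, at least $h/3N$ from every pole. This point lies a distance $\xi+o(1)$ inside the circle, so the Poisson kernel gives the arcs a weight of at least $\xi/4\eta$. The logarithm is integrable, and therefore
\begin{equation}
F(t_h)\le-\frac{\gamma\beta}{16}\,\xi\sqrt\eta+C\left(\xi^{3/2}+\eta^2+\epsilon\right)+o(1).
\label{eq:negative}
\end{equation}
We choose first the ratio $\xi/\eta$, then $\eta$, and then $\epsilon$ sufficiently small. The right side is then negative.

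On the other hand, the wave arriving through the barrier cannot cancel. By the definition of $x_*$, there is a point $x_1$ within $\xi/2$ of it with $d(x_1)<S$. Before choosing $\epsilon$, fix a smooth path from the ring to $x_1$ with action $S-3\delta_1$, where $\delta_1>0$. At $t=t_h$, the hard wall solution $v$ in \refeq{eq:glue} has the nonnegative source $j=W\psi_t$. The integral of this source over a small ball at the start of the path exceeds $h$, since $\psi_t$ is positive and close to $\psi_{\rm G}$.

The Green function of a positive potential $q$ is positive. By the Feynman-Kac formula and the large deviation lower bound for Brownian paths, it is at least $\exp\{-[\int\sqrt{2q}\,|dx|+o(1)]/h\}$, where the integral follows any fixed path between its arguments inside the domain~\cite{simon84}. For small $\epsilon$, the norm of $\chi v$ on a small ball about $x_1$ thus exceeds $e^{-(S-2\delta_1)/h}$. By \refeq{eq:glue}, $u_t=\chi v-P_t^{-1}j_1$. Equation~(\ref{eq:real}) bounds the last term by $CNh^{-2}e^{-(S-C\epsilon-o(1))/h}$, which is negligible, as is the correction in \refeq{eq:subtract}. Hence $F(t_h)\ge\delta_1>0$. This contradicts \refeq{eq:negative} and proves \refeq{eq:main}. The use of analyticity in a parameter to bound tunneling from below has a precedent in work on magnetic double wells; see Ref.~\cite{fksw} and references therein.

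The widths in \refeq{eq:main} are true splittings of the spectrum. There are at most $N$ central levels. At the widest resonance, two adjacent levels are therefore at least $\Delta/N$ apart, with at least one third of the trap state on each side of the gap. The factor $N$ does not alter the exponent. The effect is also resonant: \refeq{eq:off}, which did not use \refeq{eq:assume}, shows that the trap level is shifted by an exponentially smaller amount outside at most $N$ exponentially short intervals. The short range interaction sets the positions of the resonances, but it can neither remove them all nor change the exponent of the widest.

Our results are asymptotic, and they do not fix the prefactor in \refeq{eq:main}. For RbCs at $0.3$\,D, the two sites studied in Ref.~\cite{hanna} have $h\approx0.5$ and $h\approx1$, so numerical calculations are still needed there. The present results apply as the dipole is increased and the spectrum becomes dense. Equation~(\ref{eq:threshold}) suggests that the change between the two regimes takes place over a range $|\lambda^2-3|\sim h^{2/3}$, but we have not analyzed this crossover. We have also left out anharmonicity, loss, and states of nonzero angular momentum about the field axis.

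In conclusion, we have determined how the resonance widths of two strongly polarized molecules depend on the aspect ratio of a lattice site. Below $\sqrt3$ the mixing stays of the order of the trap energy, however large the dipole moment. Above $\sqrt3$ the widths are exponentially small, and every scan of the form (\ref{eq:scan}) contains a CIR that attains the exponent $S(\lambda)/h$. Since $S$ rises continuously from zero, the aspect ratio gives control over the widths that does not require knowledge of the short range interaction.

\end{document}
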